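# Cliques of a random graph: a short proof of Yuster's theorem on Hamiltonian cycles above expectation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuster proved that for $r\ge3$ there are quasi-random $r$-graphs of density $p$ whose number of Hamiltonian cycles exceeds the expected number in the random $r$-graph by a factor $2^{n^{1/2-o(1)}}$, or $2^{n^{1/3-o(1)}}$ when $r=3$. We give a half-page proof using the $r$-cliques of a random graph. It yields the larger factor $(1/p)^{(1-2/r)n-o(n)}$, whose exponent has the best possible order.

## 1. Introduction

An $r$-graph $G$ on $[n]$ is a family of $r$-subsets of $[n]$, called edges. Its *density* is $|G|/\binom nr$. For $W\subseteq[n]$, let $e_G(W)$ be the number of edges inside $W$.

A (tight) *Hamiltonian cycle* consists of the $n$ edges $\{v_i,\dots,v_{i+r-1}\}$, with indices modulo $n$, where $v_1,\dots,v_n$ is an ordering of $[n]$. Let $H(G)$ be the number of Hamiltonian cycles in $G$. For large $n$ the complete $r$-graph has $(n-1)!/2$ of them. So the expected number in the binomial random $r$-graph with edge probability $p$ is
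$$E(n,p)=p^n\,(n-1)!/2 .$$

Following Yuster [8], call $G$ *$(\epsilon,p)$-quasi-random* if its density is exactly $p$ and every set of $\lfloor n/2\rfloor$ vertices induces an $r$-graph with density in $(p-\epsilon,p+\epsilon)$. Let $H_r(n,p,\epsilon)$ be the maximum of $H(G)$ over these $r$-graphs, and let $H_r(n,p)$ be the maximum over all $r$-graphs of density $p$.

Throughout, $r\ge3$, $p\in(0,1)$ and $\epsilon>0$ are fixed. As in [8], $n$ tends to infinity through values for which $p\binom nr$ is an integer.

### Previous results

The main theorem of [8] is the following.

**Theorem A** (Yuster [8, Theorem 1.4]). *We have $H_r(n,p,\epsilon)/E(n,p)\ge 2^{\Omega(n^\gamma)}$, where $\gamma=\frac12-o(1)$ if $r\ge4$ and $\gamma=\frac13-o(1)$ if $r=3$.*

Its proof builds a packing of the complete $r$-graph by dense pieces of polynomial size. It then groups the pieces and the leftover edges by two applications of the Hajnal–Szemerédi theorem, and analyses how a random permutation meets the groups. By a separate argument, which counts cycles in complete multipartite $r$-graphs, Yuster obtained a linear exponent when quasi-randomness is not required.

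**Theorem B** (Yuster [8, Theorem 1.5]). *Let $k\ge r+1$ be the least integer with $\frac{k!}{(k-r)!\,k^r}>p$, and let $b=\frac{(k-r+1)!\,k^{r-1}}{k!}$. Then $H_r(n,p)/E(n,p)\ge b^{\,n-o(n)}$.*

I know of no later improvement or other proof of Theorem A. The closest recent work is by Joos and Xie [3], who give an entropy lower bound on $H(G)$ when every $(r-1)$-set lies in at least $dn$ edges, for a fixed $d>1/2$. None of these results is used below.

### What is new

**Theorem 1.** *For all large $n$ there is an $r$-graph $G$ on $[n]$ of density exactly $p$ such that*
$$\Bigl|e_G(W)-p\binom{|W|}{r}\Bigr|\le 4n^{-1/3}\binom nr\qquad\text{for every }W\subseteq[n], \tag{1}$$
*and*
$$H(G)\ge \frac12\,\bigl(p-n^{-1/3}\bigr)^{2n/r}\cdot\frac{(n-1)!}{2}. \tag{2}$$

By (1), every set of $\lfloor n/2\rfloor$ vertices induces density $p+O(n^{-1/3})$, so $G$ is $(\epsilon,p)$-quasi-random for large $n$. Dividing (2) and the trivial bound $H_r(n,p,\epsilon)\le(n-1)!/2$ by $E(n,p)$ gives
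$$(1/p)^{(1-2/r)n-O(n^{2/3})}\ \le\ \frac{H_r(n,p,\epsilon)}{E(n,p)}\ \le\ (1/p)^n . \tag{3}$$
Since $r\ge3$, the ratio is $2^{\Theta(n)}$. This implies Theorem A with the optimal value $\gamma=1$.

Section 2 contains the whole proof. Section 3 adds two complements: (3) also improves Theorem B, and a small variation gives a factor $2^{\Omega(n)}$ under a stronger notion of quasi-randomness.

The idea of making consecutive edges of a cycle positively correlated is Yuster's. The clique hypergraph of a random graph is a folklore example of a hypergraph that is quasi-random on vertex sets but has non-random subgraph counts (see [1] for background). Step 1 below is the usual first-moment count of powers of Hamiltonian cycles, familiar from work such as [5, 7]. The new observation is that this example solves Yuster's problem directly.

## 2. Proof of Theorem 1

The only tool is the standard bounded differences inequality.

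**Bounded differences** (McDiarmid [6]). *Let $X$ be a function of $m$ independent random variables such that changing any one of them changes $X$ by at most $c$. Then, for every $t>0$,*
$$\Pr\bigl(|X-\mathbb EX|\ge t\bigr)\le 2\exp\bigl(-2t^2/(mc^2)\bigr).$$

Put
$$M=\binom nr,\qquad N=\frac{(n-1)!}{2},\qquad \delta=n^{-1/3},\qquad q=p-\delta,\qquad s=q^{1/\binom r2}.$$
Let $\Gamma$ be the random graph on $[n]$ in which each pair is an edge independently with probability $s$. Let $K$ be the $r$-graph whose edges are the $r$-cliques of $\Gamma$. Each $r$-set belongs to $K$ with probability $s^{\binom r2}=q$.

**Step 1: $K$ has many Hamiltonian cycles on average.** The cycle given by $v_1,\dots,v_n$ lies in $K$ exactly when the $(r-1)n$ pairs $v_iv_{i+j}$, with $1\le i\le n$ and $1\le j\le r-1$, are edges of $\Gamma$. Hence
$$\mathbb E\,H(K)=s^{(r-1)n}N=q^{2n/r}N .$$

**Step 2: some evenly distributed $K$ has many Hamiltonian cycles.** Call $K$ *typical* if
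$$\Bigl|e_K(W)-q\binom{|W|}r\Bigr|\le\delta M\qquad\text{for every }W\subseteq[n]. \tag{4}$$
The variable $e_K(W)$ has mean $q\binom{|W|}r$. Changing the status of one pair in $\Gamma$ changes it by at most $\binom{n-2}{r-2}$. Bounded differences and a union bound over $W$ give, for large $n$,
$$\Pr(K\text{ is not typical})\le 2^{n+1}\exp\left(-\frac{2\delta^2M^2}{\binom n2\binom{n-2}{r-2}^2}\right)=e^{-\Omega(n^{4/3})}\le\tfrac12\,q^{2n/r}.$$
Since $H(K)\le N$ always, the outcomes that are not typical contribute at most half of $\mathbb E\,H(K)$. So some typical $K$ has $H(K)\ge\frac12q^{2n/r}N$. Fix such a $K$.

**Step 3: make the density exact.** Taking $W=[n]$ in (4) gives $(p-2\delta)M\le|K|\le pM$. Add at most $2\delta M$ arbitrary edges to $K$ to obtain an $r$-graph $G$ with exactly $pM$ edges. Adding edges destroys no Hamiltonian cycle, so (2) holds. For every $W$,
$$\Bigl|e_G(W)-p\binom{|W|}r\Bigr|\le |G\setminus K|+\Bigl|e_K(W)-q\binom{|W|}r\Bigr|+(p-q)M\le4\delta M,$$
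which is (1). ∎

## 3. Two complements

Nothing in this section is needed for Theorem A.

### 3.1. Theorem B also follows

Since $H_r(n,p)\ge H_r(n,p,\epsilon)$, it suffices to compare the base in (3) with $b$.

**Proposition 2.** *With $b$ as in Theorem B, we have $(1/p)^{1-2/r}>b$.*

*Proof.* Put $a=1-\frac{r-1}k$. We have $b^{-1}=\prod_{i=1}^{r-2}(1-\frac ik)$, and the choice of $k$ gives $p<a/b$. Pairing $i$ with $r-1-i$, and using $(1-x)(1-y)\ge1-x-y$ for $x,y\ge0$, we get
$$b^{-2}=\prod_{i=1}^{r-2}\Bigl(1-\frac ik\Bigr)\Bigl(1-\frac{r-1-i}k\Bigr)\ge a^{r-2}.$$
Therefore $p^{r-2}<a^{r-2}b^{-(r-2)}\le b^{-r}$, as required. ∎

For example, when $r=3$ and $p=1/2$, Theorem B has base $6/5$, while (3) has base $2^{1/3}\approx1.26$. I do not claim that the base in (3) is optimal.

### 3.2. Stronger quasi-randomness

Yuster remarks that his results can be extended to other notions of quasi-randomness. The present argument extends to the strong notion of discrepancy studied by Kohayakawa, Rödl and Skokan [4].

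For an $(r-1)$-graph $F$ on $[n]$, let $\mathcal K(F)$ be the family of $r$-sets all of whose $(r-1)$-subsets lie in $F$. Define
$$\operatorname{disc}_p(G)=\binom nr^{-1}\max_F\,\Bigl|\,|G\cap\mathcal K(F)|-p\,|\mathcal K(F)|\,\Bigr| .$$
Taking $F$ to consist of all $(r-1)$-subsets of a set $W$ shows that small discrepancy implies even distribution on vertex sets.

**Theorem 3.** *There is $c=c(r,p)>0$ such that, for all large $n$ and every $\eta\in[n^{-1/7},1]$, some $r$-graph $G$ on $[n]$ of density exactly $p$ satisfies*
$$\operatorname{disc}_p(G)\le2\eta\qquad\text{and}\qquad H(G)\ge e^{c\eta^2n}E(n,p).$$

Thus any fixed positive bound on the discrepancy permits a factor $2^{\Omega(n)}$. Even discrepancy $2n^{-1/7}$ permits a factor $2^{\Omega(n^{5/7})}$, which exceeds the one in Theorem A.

We use one more standard fact.

**Harris's inequality** [2]. *If $f_1,\dots,f_m$ are nonnegative increasing functions of finitely many independent $\{0,1\}$-valued random variables, then $\mathbb E\prod_i f_i\ge\prod_i\mathbb Ef_i$.*

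*Proof of Theorem 3.* Keep $M$, $N$ and $\delta$ from Section 2, but now put $q=p-2\delta$. Define $s$, $\Gamma$, the random $r$-graph $K$ and "typical" using this $q$. Given $K$, form an $r$-graph $J$ by including each $r$-set $A$ independently with probability
$$w_A=(1-\eta)q+\eta\,\mathbf 1_{A\in K}.$$
Each $w_A$ is an increasing function of $\Gamma$, with $\mathbb Ew_A=q$ and $|w_A-q|\le\eta$. We repeat the three steps.

*Step 1.* Since $r\ge3$, consecutive edges $A,B$ of a Hamiltonian cycle share a pair of vertices. Hence $\Pr(A,B\in K)\ge q^2/s$, and
$$\mathbb E[w_Aw_B]=q^2+\eta^2\bigl(\Pr(A,B\in K)-q^2\bigr)\ge q^2\bigl(1-\eta^2+\eta^2/s\bigr)\ge q^2s^{-\eta^2}.$$
The last step is the weighted AM–GM inequality. Split the edges of a Hamiltonian cycle $C$ into $\lfloor n/2\rfloor$ consecutive pairs and at most one single edge. Harris's inequality gives
$$\Pr(C\subseteq J)=\mathbb E\prod_{A\in C}w_A\ \ge\ q^n s^{-\eta^2\lfloor n/2\rfloor}=:\rho .$$
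So $\mathbb E\,H(J)\ge\rho N$. Note that $\rho\ge q^n$.

*Step 2.* Given $K$, for each fixed $F$ the bounded differences inequality shows that
$$\Bigl|\,|J\cap\mathcal K(F)|-\sum_{A\in\mathcal K(F)}w_A\Bigr|\le\delta M \tag{5}$$
fails with probability at most $2e^{-2\delta^2M}=e^{-\Omega(n^{r-2/3})}$. There are at most $2^{n^{r-1}}$ choices of $F$. Combining this with the estimate in Section 2, we see that except with probability $e^{-\Omega(n^{4/3})}\le\rho/2$, the $r$-graph $K$ is typical and (5) holds for all $F$. Since $H(J)\le N$, some outcome with these properties has $H(J)\ge\rho N/2$. Fix it.

*Step 3.* As $K$ is typical, $\sum_Aw_A=(1-\eta)qM+\eta|K|$ is within $\delta M$ of $qM$. Applying (5) with $F$ complete gives $(p-4\delta)M\le|J|\le pM$. Add at most $4\delta M$ edges to $J$ to obtain $G$ with exactly $pM$ edges. By (5) and $|w_A-p|\le\eta+2\delta$,
$$\operatorname{disc}_p(G)\le4\delta+\delta+(\eta+2\delta)\le2\eta$$
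for large $n$. Finally, since $s\le p^{1/\binom r2}<1$,
$$\frac{H(G)}{E(n,p)}\ge\frac12\Bigl(\frac qp\Bigr)^ns^{-\eta^2\lfloor n/2\rfloor}\ge\exp\bigl(\Omega(\eta^2n)-O(n^{2/3})\bigr),$$
with implied constants depending only on $r$ and $p$. The first term dominates because $\eta^2n\ge n^{5/7}$. ∎
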